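# Scaling of the diffusion thermopower in a disordered interacting electron liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** This letter derives closed one-loop scaling equations for the diffusion thermopower $S$ of a disordered electron liquid with $N$ spin-valley flavors, Coulomb repulsion and a multiplet interaction of arbitrary strength. Six particle-hole-odd couplings mix under renormalization. For $N=1$ we find $S/T\propto\sigma^{0.051}$, so to leading order in $\epsilon$ there is no divergence at the metal-insulator transition in $2+\epsilon$ dimensions. With flavor degeneracy, $S/T$ diverges in the 2-dimensional metal together with the specific-heat factor $z$. It grows as $z$ for $N=2$ and as $z^{1.62}\ln z$ for $N=4$, the degeneracy of Si-MOSFETs.

---

A 2-dimensional (2D) gas of non-interacting electrons should be insulating at zero temperature [1], yet high-mobility Si-MOSFETs show an apparent metal-insulator transition (MIT) at a critical density $n_c$ [2]. Fletcher, Pudalov, Radcliffe and Possanzini [3] found that, as the density $n_s$ falls toward $n_c$, the conductivity $\sigma$ vanishes as a power law and $S/T$ appears to diverge. They compared this with an Anderson transition, for which $S/T\propto1/(n_s-n_c)$ [4], while cautioning that the comparison involves non-interacting electrons in 3D. Mokashi *et al.* [5] later followed the divergence in cleaner samples and attributed it to the effective mass, through the Fermi-liquid relation $S\propto m^*T$ [6].

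Neither description contains the interplay of disorder and interactions. For $\sigma$, that interplay is treated by the renormalization group (RG) [7,8]. The standard RG assumes particle-hole symmetry and therefore gives $S=0$. Logarithmic corrections to $S$ are known to first order in the resistance [9,10], and Jitu and Schwiete [10] identify a full RG analysis as the missing step. The present paper supplies it at one loop. We find that *the Anderson divergence is removed by the Coulomb interaction*. We also find that *flavor degeneracy produces a different divergence, which for $N\ge3$ is faster than that of the specific heat*.

Our results have leading-logarithmic accuracy. The resistance $\rho=e^2/2\pi^2\hbar\sigma$ is small, and all powers of $\rho\xi$ are summed, where $\xi=\ln(1/T\tau_0)$ and $\tau_0$ is the elastic time. We assume that a weak magnetic field removes the cooperons without splitting the flavors, and that a gate screens the Coulomb interaction at long distances. The singlet amplitude $F_0$ is then large but finite. We set it to infinity in the RG coefficients and neglect $\rho\ln F_0$.

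We use the replica sigma model [7], with $\hbar=k_B=1$. The field $Q$ is a matrix in Matsubara frequency, replica and flavor, with $Q^2=1$ and $Q\to\Lambda=\mathrm{sgn}\,\hat\omega$ at large frequency. The interaction is carried by a replica-diagonal flavor matrix $\phi(\mathbf r,\tau)$ with traceless part $\chi$. Define
$$\mathcal E=\hat\omega+\phi,\qquad Z=\tfrac14D(\nabla Q)^2,\qquad \mathcal T=\pi T\,\mathrm{Tr},$$
and let $\langle\cdots\rangle$ be the flavor and replica trace averaged over imaginary time. The action is $(\nu/T)\int d^2r\,(\mathcal L+\mathcal L')$, with
$$\mathcal L=\mathcal T[Z-\mathcal E(Q-\Lambda)]+\tfrac12\langle\phi^2+\chi^2/F\rangle,\tag{1}$$
$$\mathcal L'=\mathcal T\big[(a\mathcal E+b\chi)Z+\kappa QZ^2-\tfrac12(c\mathcal E^2+d\{\chi,\mathcal E\})(Q-\Lambda)\big]+\tfrac16\langle c\phi^3+3d\chi\phi^2+f\chi^3\rangle.\tag{2}$$
Here $\nu\propto z$ is the quasiparticle density of states per flavor, and $\sigma=Ne^2\nu D$. The multiplet amplitude $\gamma$ enters through $F=-\gamma/g$, with $g=1+\gamma$. There are $M=N^2-1$ multiplet modes. The trace of $\phi$ enforces neutrality, and the polynomials in $\phi$ are fixed by gauge invariance [11]. The $a$ and $\kappa$ terms were derived by Schwiete [12]. For a parabolic band, his action corresponds to $\kappa=-a$ with the other couplings zero.

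Under the particle-hole transformation $(Q,\hat\omega,\phi)\to-(Q,\hat\omega,\phi)$, $\mathcal L$ is even and $\mathcal L'$ is odd. To see that Eq. (2) is complete, count $\nabla$ as order one and $\mathcal E,\chi$ as order two. Since $Q^2=1$ and $Q$ anticommutes with $\nabla Q$, the odd single traces of order four are
$$\mathcal TXZ,\qquad\mathcal TXX'Q,\qquad\mathcal TX\nabla(Q\nabla Q),\qquad\mathcal TQZ^2,\qquad X,X'\in\{\mathcal E,\chi\}.$$
The equations of motion turn the third into a total time derivative. They also replace the traceless equal-time element of $Q$ by $\chi$, which reduces $\mathcal T\chi^2Q$ and the multiple traces to Eq. (2). Neutrality removes terms containing the total density, and reflection-odd (Hall) terms do not mix with these. Because $\mathcal L'$ is small by a factor of order $T/E_F$, we work to first order in it.

In a flavor-symmetric state $\chi=0$, and the linearized saddle-point equation is the diffusion equation with conductivity $\sigma(1+a\omega)$. We continue to real energy and absorb a factor $i$ common to all six couplings. This gives
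$$S=-\frac{\pi^2k_B^2T}{3e}\,a.\tag{3}$$
To our accuracy, $a$ is the running coupling at the scale $T$. It is an energy derivative at fixed density and need not be related to $\partial\ln\sigma/\partial n_s$.

To find the counterterms, we evaluate the one-loop action on stationary configurations that distinguish the six terms. Take $Q=\mathrm{sgn}\,E$ in flavor $i$, where $E=\omega+m_i$ and $\sum m_i=0$. The static equation for $\phi$ gives $\chi_i=Fn_i$, where $n_i=m_i-\phi_i=gm_i$.

Now alter one Matsubara level, of flavor $i$ and energy $E$, in three of the replicas. On that level set
$$Q=2e^{i\mathbf K\cdot\mathbf r}Pe^{-i\mathbf K\cdot\mathbf r}-1.$$
The matrix $\mathbf K$ is diagonal in the replicas $|r\rangle$, and its eigenvalues $\mathbf k_r$ have length $k$ and lie $120^\circ$ apart. The projector $P$ is either $P_+$, onto the symmetric vector, or $P_-=1-P_+$. Translation and threefold rotation symmetry isolate these configurations, so they are stationary for the full action.

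Set $D=1$ and define
$$\bar P=1-P,\qquad\mathbf Y=P\mathbf K\bar P,\qquad R=\mathbf Y\cdot\mathbf Y^\dagger,\qquad\bar R=\mathbf Y^\dagger\cdot\mathbf Y.$$
Then $R=k^2P$ for $P_+$ and $R=k^2P/2$ for $P_-$. The part of the level's action that depends on $k$ or on $E\,\mathrm{tr}P$ is $2\pi T$ times
$$k^2(1+aE+\bar bn_i)\pm\tfrac14\kappa k^4-\big(E+\tfrac12cE^2+\bar dn_iE\big)\mathrm{tr}P.\tag{4}$$
The undisturbed sea contributes $\sum_i(gm_i^2/2+\bar fn_i^3/6)$. Here
$$\bar b=bF-a,\qquad\bar d=dF-c,\qquad\bar f=fF^3+3dF-c.$$

The variables $k$, $E$ and $m_i$ are not renormalized. We therefore use $B=g\bar b$, $C=g\bar d$ and $H=g^2\bar f$, for which
$$\gamma(a+b)=-(a+B),\qquad\gamma(c+d)=-(c+C).$$
The quantities that receive additive corrections are $\sigma$, $z$, $zg$ and $\sigma a$, $\sigma^2\kappa/z$, $zc$, $\sigma B$, $zC$, $zgH$.

Consider the fluctuation $w=Pw$ that connects this level to one of flavor $j$ and energy $E-y<0$. On the two levels,
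$$\tfrac12(1+Q)=\begin{pmatrix}P-ww^\dagger&w\\w^\dagger&w^\dagger w\end{pmatrix}.$$
A field $\delta\phi_{ij}$ with momentum $\mathbf q$ in replica $r$ couples to the $w$ with matrix momentum $\mathbf p=\mathbf q-\mathbf k_r+\mathbf K$. The first-order part of $Z$ has off-diagonal block $(R-J)w$, where $J=\mathbf Y^\dagger\cdot\mathbf pP$. Its second-order diagonal blocks have traces $w^\dagger(\mathbf p^2-4R)w$ and $w^\dagger\mathbf p^2w$. With
$$n_{ij}=n_i-n_j,\quad\bar n=\tfrac12(n_i+n_j),\quad\Omega=y-n_{ij},\quad\bar E=E-\tfrac12y,$$
$$\eta=a\bar E+\bar b\bar n,\qquad\zeta=c\bar E+\bar d\bar n,$$
the quadratic action is $2\pi T(w^\dagger hw-w^\dagger V-V^\dagger w)$, where
$$h=(1+\eta)h_0+(1+\zeta)\Omega-(ay+\bar bn_{ij})R+dFn_{ij}(\bar E-\bar n)+\kappa h_\kappa,\tag{5}$$
$$V=P\big[(1+\zeta)\delta\phi+d(\bar E-\bar n)\delta\chi-\tfrac12(R-J^\dagger)(a\,\delta\phi+b\,\delta\chi)\big]|r\rangle.\tag{6}$$
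Here $h_0=P\mathbf p^2P-2R$. The operator $2h_\kappa$ is the second-order part of $\mathrm{tr}\,QZ^2$. Labelling orders in $w$ by subscripts, the terms $Q_2Z_0^2$, $Q_1\{Z_0,Z_1\}$, $Q_0\{Z_0,Z_2\}$ and $Q_0Z_1^2$ give, in turn,
$$2h_\kappa=-2R^2+4R^2+2(P\mathbf p\cdot R\mathbf pP+\mathbf Y\cdot\bar R\mathbf Y^\dagger-2R^2)-2J^\dagger J.$$

Integrating out $w$ leaves $-2\pi T\,V^\dagger h^{-1}V$. Put $G=P(h_0+\Omega)^{-1}P$. Let $\Pi_0,\Pi_R,\Pi_v,\Pi_\kappa$ be the $rr$ elements of $G$, $GRG$, $(R-J)G$ and $Gh_\kappa G$, summed over $r$ and averaged over the direction of $\mathbf q$. For a multiplet mode, $V^\dagger h^{-1}V$ becomes $(\Pi_0+\Pi')|\delta\phi|^2$, with
$$\begin{aligned}\Pi'={}&[2\zeta+2d(\bar E-\bar n)-\eta]\Pi_0+[(\zeta-\eta)\Omega+dFn_{ij}(\bar E-\bar n)]\partial_\Omega\Pi_0\\&+(ay+\bar bn_{ij})\Pi_R-(a+b)\Pi_v-\kappa\Pi_\kappa.\end{aligned}\tag{7}$$
For the singlet mode, $j=i$ and the explicit $b$ and $d$ are dropped, while $\bar b$ and $\bar d$ are kept.

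The four functions are elementary. Write $x=q^2$, $\Delta=x+\Omega$, $s_1=\mathbf q\cdot\mathbf k_r$ and $s_2^2=xk^2-s_1^2$. For $P_+$ one has $h_0=x-2s_1$ and $h_\kappa=k^2h_0/2$. For $P_-$, in a basis whose first vector lies along $P|r\rangle$,
$$h_0=\begin{pmatrix}x-s_1&-s_2\\-s_2&x-3s_1+2k^2\end{pmatrix},\qquad h_\kappa=\tfrac12(k^2h_0+k^4-vv^{\mathsf T}),\qquad v=\begin{pmatrix}s_1-k^2\\s_2\end{pmatrix}.$$
Thus $\Pi_0$ is the angular average of $1/(\Delta-2s_1)$ for $P_+$. For $P_-$ it is the average of $2G_{11}$, where $G_{11}^{-1}=\Delta-s_1-s_2^2/(\Delta-3s_1+2k^2)$. In both cases
$$\Pi_R=-R\,\partial_\Omega\Pi_0,\qquad\Pi_v=2R\Pi_0-\tfrac12(\Delta\Pi_0-\mathrm{tr}P).$$
For $P_+$, $\Pi_\kappa=\tfrac12k^2\partial_\Omega(\Omega\Pi_0)$. For $P_-$ one subtracts from this $\tfrac12k^4\partial_\Omega\Pi_0$ and the average of $[(\Delta-k^2)G_{11}-1]^2$. Expanding in $k$ gives the following coefficients.

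| | $k^0\,\mathrm{tr}P$ | $k^2$ (either $P$) | $k^4$ ($P_+$ minus $P_-$) |
|---|---|---|---|
| $\Pi_0$ | $1/\Delta$ | $2x/\Delta^3$ | $2x/\Delta^4$ |
| $\Pi_R$ | $0$ | $1/\Delta^2$ | $3x/\Delta^4$ |
| $\Pi_v$ | $0$ | $2/\Delta-x/\Delta^2$ | $x/\Delta^3$ |
| $\Pi_\kappa$ | $0$ | $x/2\Delta^2$ | $-3x\Omega/\Delta^4$ |

The propagator of $\delta\phi$ follows by integrating the first column over the sea, $0<E<y$, and adding the terms of Eqs. (1) and (2) that are quadratic in $\delta\phi$. In units of $T/\nu$, and with $u=y/\Delta$, the multiplet and singlet propagators are
$$L=-\frac{\gamma}{1+\gamma u},\qquad L_0=\frac1{1-u}.\tag{8}$$
The odd couplings add $\bar nW$ to $1/L$. They also mix the singlet with $\delta\chi_{ii}$ through a matrix element $n_iW_0$:
$$\begin{aligned}W&=(1-u)[\bar d(1-u)+\bar bu-2d]+fF+n_{ij}(\bar b-\bar d-dF)u/\Delta,\\W_0&=(1-u)[\bar d(1-u)+\bar bu-d].\end{aligned}\tag{9}$$

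Multiplet modes carry the flavor weight $1-\delta_{ij}/N$, and the singlet carries $\delta_{ij}/N$. On summing over $j$, a term in $n_{ij}$ therefore acquires the factor $Nn_i$. A term in $\bar n$ acquires $(N^2-2)n_i/2N$ for the multiplet and $n_i/N$ for the singlet. The corrections (9) change the summed propagator by
$$-\frac{n_i}{N}\big[\tfrac12(N^2-4)WL^2+2W_0L_0L\big].\tag{10}$$

The determinant of $h$ drops out in the replica limit. The one-loop correction to expression (4) is then
$$-\frac{N\rho}{4}\sum_j\int_0^\infty dx\int_E^\infty dy\,L\,(\Pi_0+\Pi')+\text{mirror term},\tag{11}$$
where the sum includes the singlet. The mirror term comes from pairing $\bar P$ with levels of positive energy. It is obtained by replacing $P$ with $\bar P$ and reversing $E$, the $n_i$ and the six couplings. It doubles the terms needed from the first two columns and produces the difference in the third.

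Logarithms arise in two ways. An integrand $U$ of degree $-2$ in $(x,y)$ gives $\xi\int_0^1\Delta^2U\,du$. Expansion of the lower limit in $E$ gives boundary terms $\int dx/x=\xi$, evaluated at $y=0$, where $L=-\gamma$ and $L_0=1$. Power divergences are discarded. A dot will denote the derivative with respect to $\ell$, where $d\ell=\rho\,d\xi/2$, and we define
$$I_j=\int_0^1u^j(1-u)L\,du,\qquad I_0=1-\frac g\gamma\ln g.$$
For the singlet these integrals are $1/(j+1)$.

We first recover the flow of the conductivity. The $\Pi_0$ term of Eq. (11) renormalizes $\sigma$ and $z$. The sea contributes $(N\rho/4)\sum_{ij}\iint\ln(1/L)$. This depends on $n_{ij}$ only through $x-n_{ij}$, so its second-order term comes from the endpoint $x=0$:
$$\delta\mathcal L=-\tfrac12N^2F\,d\ell\sum_in_i^2.\tag{12}$$
Together these give the known equations [7,8],
$$\dot\sigma/\sigma=-2(1+MI_0),\qquad\dot z/z=M\gamma-1,\qquad\dot g=g^2.\tag{13}$$

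The odd couplings come next, starting with $n_i=0$. The three columns of the table give the following.

- In the $k^2$ column, $\Delta^2\partial_E\Pi'=(1-u)[4c+4d-2a+6(a-c)u]$, and the boundary value is $\Pi'=-(a+b+\kappa/2)/x$.
- In the $k^4$ column at $E=0$, $\Delta^2\Pi'=(1-u)[-a-b+(4a-2c-2d+3\kappa)u+4(c-a)u^2]$.
- In the $k^0$ column, $\Pi'=\bar E(2c+2d-a)/x$ near $y=0$. The $E^2$ term comes from $-\int_0^E\bar E\,dy=-3E^2/4$.

Comparison with expression (4) yields
$$\frac{(\sigma a)^{\boldsymbol\cdot}}{\sigma}=-2a-c-\frac\kappa2-M\Big[(4c+4d-2a)I_0+6(a-c)I_1-\gamma\Big(a+b+\frac\kappa2\Big)\Big],\tag{14}$$
$$\frac{(\sigma^2\kappa/z)^{\boldsymbol\cdot}}{\sigma^2/z}=\tfrac23(a-c)-3\kappa+2M\big[(a+b)I_0-(4a-2c-2d+3\kappa)I_1-4(c-a)I_2\big],\tag{15}$$
$$\frac{(zc)^{\boldsymbol\cdot}}{z}=-\tfrac32\big[2c-a-M\gamma(2c+2d-a)\big].\tag{16}$$

The other three equations need the dependence on $n_i$. One contribution is common to all three. The term $\mathcal L'$ displaces the static field, so that $\delta n_i=-\gamma\,\partial\mathcal L'/\partial\phi_i$. Through Eq. (12), this adds $N^2F\gamma\,d\ell$ times $a+b$, $c+d$ and $3(c+d-2dF+fF^2)$ to the coefficients $\bar b$, $\bar d$ and $\bar f$, respectively.

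For $B$ we use the $k^2$ column at $E=0$, where $\Delta^2\partial_{\bar n}\Pi'=(1-u)[4\bar d-4d-2\bar b+6(\bar b-\bar d)u]$. Since $\partial_uL=L^2$, integration by parts combines this with the $W$ term of Eq. (10):
$$\int_0^1\big[L\Delta^2\partial_{\bar n}\Pi'-2(1-u)WL^2\big]du=2(H-C)\,\partial_\gamma I_0.$$
The variable $n_{ij}$ appears explicitly, as $[\bar b+3dFu(1-u)]n_{ij}/\Delta^2$, and also through $\Delta$. For the latter dependence we write $\Omega=\Delta-x$ and use
$$-\int dx\,\partial_\Delta(L\Pi')=(L\Pi')_{x=0}+\int dx\,L\,\partial_x\Pi'.$$
At $x=0$ one has $L=F$ and $\Pi'=-(a+2b)/y$. Collecting terms gives
$$\frac{(\sigma B)^{\boldsymbol\cdot}}{\sigma}=N^2gX-(N^2-4)g(H-C)\partial_\gamma I_0-B-C+2BI_0-2(B-C)I_1,\tag{17}$$
where
$$X=F[a+2b+\gamma(a+b)]-\int_0^1L\Big[\frac bg-\frac\kappa2+(4a-5c-2d+3dF)u-(6a-6c+3dF)u^2\Big]du.$$

For $C$ we use the $k^0$ column, where
$$\partial_E\Pi'=\frac{c+2d}{\Delta}-\frac{(a-c)x+dFn_{ij}}{\Delta^2}.$$
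The same integration by parts turns the $n_{ij}$ term into $F(c+2d)+(a+\bar d)\ln g$. The boundary terms come from $\Pi'=\bar n(2\bar d-2d-\bar b)/x$ and from Eq. (10) at $u=0$. The sum is
$$\frac{(zC)^{\boldsymbol\cdot}}{z}=N^2\big[2gc+(1+g)C+(ga+C)\ln g\big]+\tfrac12(N^2-4)(gH-C-\gamma B)+(1-\gamma)B-2C.\tag{18}$$

For $H$ we expand the sea term $(N\rho/4)\sum_{ij}\bar n\iint LW$. At second order in $n_{ij}$, the integral is $\tfrac12F(fF^2+2d+\bar b-2\bar d-2dF)\,n_{ij}^2\,\xi$. Since $\sum_{ij}\bar nn_{ij}^2=N\sum_in_i^3$, we obtain
$$\frac{(zgH)^{\boldsymbol\cdot}}{zg}=\tfrac32N^2\big[(1+2\gamma)H-gC-\gamma B\big].\tag{19}$$
Equations (3) and (13)–(19) are the closed scaling theory of the thermopower.

These equations pass three checks. First, for the parabolic band, Eq. (14) gives
$$\frac{\delta S}{S}=\frac{\rho\xi}{4}\big[1+M(\gamma+8I_0-12I_1)\big].\tag{20}$$
At $\gamma=0$ this is the RG-interval correction that Ref. [10] obtained from the Keldysh heat-density correlation function. The bulk, vertex and $\kappa$ contributions to $\delta a$ each match a separate contribution found there.

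Second, a shift $m$ changes $\ln\sigma$, $\ln z$ and $\gamma$ by $Bm$, $Cm$ and $g(H-C)m$. The terms in $N^2-4$, and all of Eq. (19), are proportional to the resulting variations of the flows of $\sigma$, $z$ and $zg$. The coupling $H$ decouples for $N=2$, as it must because $\mathrm{tr}\,\chi^3$ then vanishes.

Third, $a+B$ and $c+C$ are two-body couplings and $w_3=gH-3C-2c$ is a three-body coupling. At first order in the interactions, only a three-body term can feed a two-body term through a flavor loop. Accordingly, the $N^2$ terms in the flows of $\sigma(a+B)$, $z(c+C)$ and $zw_3$ cancel down to $\sigma w_3/2$, $zw_3/2$ and $0$.

We can now obtain the critical behavior. The case $N=1$ describes a spin-polarized single-valley liquid, or one with strong magnetic scattering. Here $\sigma=\sigma_0e^{-2\ell}$, and
$$\dot a=-c-\tfrac12\kappa,\qquad\dot c=\tfrac32a-2c,\qquad\dot\kappa=\tfrac23(a-c).\tag{21}$$
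The characteristic equation is $6\lambda^3+12\lambda^2+11\lambda+1=0$, with roots $-0.1016$ and $-0.949\pm0.860i$. Every solution therefore decays. For the parabolic-band initial values, the slow mode has amplitude $0.52\,a_0$, so
$$S/T\simeq0.52\,(S/T)_0\,(\sigma/\sigma_0)^{0.051}\qquad(\sigma\ll\sigma_0).\tag{22}$$

In $2+\epsilon$ dimensions the same equations hold to leading order, with $\rho$ the running dimensionless resistance. There is then a controlled MIT at $\rho=\epsilon/2$, with $\sigma(T=0)\propto n_s-n_c$ [7]. On its metallic side,
$$\lim_{T\to0}S/T\propto(n_s-n_c)^{0.051+O(\epsilon)},\tag{23}$$
in place of the Anderson exponent $-1$. The mixing is essential: exponentiating the first-order correction (20) would give the divergence $\sigma^{-1/4}$.

For $N\ge2$, Eq. (13) drives $g$ to infinity, with $z\propto g^Me^{N^2/g}$ and $\sigma$ tending to a finite limit. The one-loop equations are controlled at any fixed $g$ as the bare resistance tends to zero. With a prime denoting $d/d\ln g$, their large-$g$ form is
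$$\begin{aligned}
C'&=C+\tfrac12(N^2-4)H+O(B,\,c,\,a\ln g),\\
H'&=2N^2H-\tfrac32N^2C+O(B),\\
B'&=N^2B+O(a,\,c,\,\kappa\ln g,\,C/g,\,H/g),\\
c'&=-Mc+O(a,\,C/g),\\
\kappa'&=M\kappa+O(a/g,\,c/g,\,B\ln g/g^2,\,C/g^2),\\
a'&=\tfrac12M\kappa-MB/g-4MC\ln g/g^2+O(c/g,\,C/g^2).
\end{aligned}\tag{24}$$
The constant coefficients, including the zero diagonal entry of the last line, have corrections $O(\ln g/g)$.

Multiply $B,c,a,\kappa$ by $g^{1/5},g^{2/5},g^{3/5},g^{4/5}$, respectively. All off-diagonal entries outside the $(C,H)$ block then decay as powers of $g$. The limiting matrix has eigenvalues $N^2+\frac15$, $\frac25-M$, $\frac35$, $M+\frac45$ and
$$\lambda_\pm=N^2+\tfrac12\pm\tfrac12\sqrt{N^4+8N^2+1}.$$
Levinson's theorem [13] states that a constant linear system with distinct eigenvalues, perturbed by an integrable matrix, has a basis of solutions asymptotic to the unperturbed eigensolutions.

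For $N\ge3$ the largest eigenvalue is $\lambda_+>N^2+1$. Hence $C\simeq Ag^{\lambda_+}$, where $A$ is a nontrivial linear function of the bare couplings, and the other rescaled variables are $O(g^{\lambda_+})$. Inserting these bounds in the last four lines of Eq. (24) gives $B,c=O(g^{\lambda_+-3/5})$ and then $\kappa,a=O(g^{\lambda_+-8/5})$. A second insertion gives $B,c=O(g^{\lambda_+-1})$ and $\kappa=O(g^{\lambda_+-2})$. The logarithmic source therefore dominates the last line, and
$$a\simeq-\frac{4MA}{\lambda_+-2}\,g^{\lambda_+-2}\ln g.$$

For $N=2$ we omit $H$, and the leading solution is $B\simeq Ag^4$. The sources in the $\kappa$ equation are then $O(g^{14/5})$, so $\kappa\simeq A'g^3$ with an independent amplitude $A'$. The last line gives $a\simeq(A'/2-A)g^3$. Thus, for all bare couplings outside one hyperplane,
$$\frac{|S|}{T}\propto\begin{cases}z,&N=2,\\ z^{x_N}\ln z,&N\ge3,\end{cases}\qquad x_N=\frac{2N^2-3+\sqrt{N^4+8N^2+1}}{2(N^2-1)}.\tag{25}$$
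For silicon, $x_4=(29+\sqrt{385})/30\approx1.62$. The sign of $S$ is not universal.

To our knowledge, the only earlier scaling analysis of $S$ at an interaction-driven transition in $2+\epsilon$ dimensions is that of Fabrizio, Castellani and Strinati [9]. It rests on a first-order correction, which Ref. [10] subsequently revised. Equation (21) shows why a first-order calculation for the parabolic band cannot fix the exponent. Fletcher *et al.* [3] remark that bulk Si:P and NbSi show no divergence. Equation (23) shows that this is possible at a continuous transition, although $\epsilon=1$ is not small and these materials need not belong to the same class. The proportionality between $S/T$ and the effective mass [5,6] has an analogue in Eq. (25) for spin degeneracy alone, but it fails asymptotically for two degenerate valleys.

Some limits of the calculation should be stated. We have not included cooperons. Without a gate, the subthermal Coulomb logarithm of Ref. [10] must also be added, and we have not renormalized it. The proposed 2D fixed point [8] appears only at two loops, so we do not derive the density exponent measured in Refs. [3,5]. For $N=4$, $\sigma$ grows by several orders of magnitude before $g$ becomes large, which places Eq. (25) far below accessible temperatures. Comparison with data therefore requires the full Eqs. (13)–(19).

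In summary, the thermopower of the disordered electron liquid obeys closed scaling equations in six odd couplings, valid for any degeneracy and multiplet amplitude. With the Coulomb interaction alone, $S/T$ does not diverge at the transition, to leading order in $\epsilon$. With spin or valley degeneracy it diverges in the 2D metal while $\sigma$ stays finite, and the exponent depends on the number of flavors. A diverging $S/T$ is therefore not, by itself, evidence of a mobility edge or a direct measure of the effective mass.
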